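\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\qed}{\hfill$\blacksquare$}
\newcommand{\head}[1]{\par\vspace{4mm}\noindent{\bf #1}\quad}
\newcommand{\pf}{\par\vspace{2mm}\noindent{\em Proof.}\quad}
\newcommand{\step}[1]{\par\vspace{3mm}\noindent\underline{#1}\quad}

\begin{document}

\begin{center}
{\bf\LARGE Optimality conditions for a nonstandard\\[1mm]
phase field system from a single\\[2mm]
linear estimate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}
\begin{abstract}\noindent
We give a short proof of the first-order necessary optimality conditions obtained
by Colli, Gilardi, Podio-Guidugli and Sprekels for the distributed control of a
phase field system of Cahn-Hilliard type. The difference of the costs of two
controls is expressed exactly through an adjoint state, taken at the midpoint of
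the two associated states. Once the states are known to be bounded, one energy
estimate for the adjoint system suffices. No linearized system has to be solved,
and the control-to-state mapping is not differentiated. The potential need only
be of class $C^2$, instead of $C^3$. An appendix proves the required existence
and boundedness of the states.

\vspace{2mm}\noindent
{\em Key words:} phase field systems, optimal control, averaged adjoint state.
\end{abstract}

\section{Introduction}

Fix a time $T>0$ and a bounded domain $\Omega\subset\mathbb R^3$ with smooth
boundary $\Gamma$ and outer normal ${\bf n}$, and write $Q:=\Omega\times(0,T)$
and $\Sigma:=\Gamma\times(0,T)$. We are concerned with the following problem,
posed in \cite{CGPS}:

\vspace{3mm}
{\bf (CP)} \ Minimize
\begin{equation}\label{cost}
J(u,\rho,\mu)=\frac12\int_\Omega|\rho(T)-\rho_T|^2
+\frac{\beta_1}2\int_Q|\mu-\mu_T|^2+\frac{\beta_2}2\int_Q|u|^2
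\end{equation}
over all triples that satisfy the state system
\begin{align}
(\ve+2\rho)\mu_t+\mu\rho_t-\Delta\mu&=u&&\mbox{a.\,e. in }Q,\label{s1}\\
\delta\rho_t-\Delta\rho+f'(\rho)&=\mu&&\mbox{a.\,e. in }Q,\label{s2}\\
\partial_{\bf n}\rho=\partial_{\bf n}\mu&=0&&\mbox{a.\,e. on }\Sigma,\label{s3}\\
\rho(0)=\rho_0,\quad\mu(0)&=\mu_0&&\mbox{a.\,e. in }\Omega,\label{s4}
\end{align}
and the constraint
\begin{equation}
u\in U_{ad}:=\{u\in L^\infty(Q):\ 0\le u\le U\ \mbox{ a.\,e. in }Q\}.
\end{equation}
The numbers $\ve,\delta>0$ and $\beta_1,\beta_2\ge0$, the targets
$\rho_T\in L^2(\Omega)$ and $\mu_T\in L^2(Q)$, and the nonnegative function
$U\in L^\infty(Q)$ are given.

Equations \eqref{s1}, \eqref{s2} regularize Podio-Guidugli's model \cite{PG} for
the segregation of two diffusing species. The unknown $\rho$ is an {\em order
parameter}, $\mu$ is the {\em chemical potential}, and $u$ supplies microenergy.
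The derivative of the potential $f$ blows up at $0$ and $1$. Apart from this
singularity, the difficulty lies in the products $\rho\mu_t$ and $\mu\rho_t$.

Colli, Gilardi, Podio-Guidugli and Sprekels proved well-posedness for $u=0$ in
\cite{CGPSwp}. In \cite{CGPS} they showed that {\bf (CP)} is solvable and, as
their main result \cite[Thm.~3.7]{CGPS}, that optimal controls satisfy a
variational inequality involving an adjoint state. Their proof starts from a
Lipschitz estimate for the control-to-state mapping and strengthens it to higher
norms. It then solves the linearized system by a time-delay approximation, proves
directional differentiability by estimating a remainder, and solves the adjoint
system by a second delay approximation. This requires $f\in C^3(0,1)$. Refined
stability estimates for $C^3$ potentials also appear in the later studies of
boundary control \cite{CGSb} and of a nonlocal variant \cite{CGSn}, and recent
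work on related models, such as \cite{CGSS}, still proceeds by differentiating the
control-to-state mapping. We know of no earlier proof of \cite[Thm.~3.7]{CGPS}
that avoids this step.

Here we prove that theorem in full, and without the assumption $f\in C^3(0,1)$.
Of all the estimates in the chain just described, we keep only the energy estimate
for the adjoint system. The intermediate results of \cite{CGPS} are bypassed
rather than reproved.

After a description of the method, Section~2 fixes the setting and records the
existence of states and of optimal controls. Section~3 contains the new proof.
The well-posedness of the controlled system is stated in \cite{CGPS} with a
reference to the case $u=0$. So that nothing rests on that statement, we prove
what we need of it in the Appendix.

\subsection{Some background on the method}

The cost \eqref{cost} and the equation \eqref{s1} are quadratic, and
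\begin{equation}\label{mid}
a_1c_1-a_2c_2=\frac{a_1+a_2}2\,(c_1-c_2)+(a_1-a_2)\,\frac{c_1+c_2}2 .
\end{equation}
The difference of two states therefore solves, with no remainder, a linear system
whose coefficients are the midpoint of the states and a difference quotient of
$f'$. Its adjoint has the same form as the adjoint system of {\bf (CP)}. We solve
it once, for general coefficients and data. One choice of the data shows that the
state depends continuously on the control, and another gives the increment of
the cost. It then remains to take a weak limit.

Adjoint states with averaged coefficients are a known device. They were used by
Bonnans and Casas \cite{BC} for Pontryagin's principle, and they underlie the
{\em averaged adjoint method} of Sturm \cite{St} (see also \cite{DS}), whose
purpose is precisely to avoid derivatives of the state. For other exact increment
formulas, see \cite{CPSA}. Deducing uniqueness and stability from the solvability
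of an adjoint problem goes back to Holmgren. Our contribution is to observe that,
for {\bf (CP)}, these ideas reduce everything to the estimate in
\cite[Prop.~3.6, Step~2]{CGPS}.

\section{Problem statement and existence}

Let $H=L^2(\Omega)$, $V=H^1(\Omega)$, and
$W=\{w\in H^2(\Omega):\partial_{\bf n}w=0\mbox{ on }\Gamma\}$, with
$V\subset H\subset V^*$. Define $A:V\to V^*$ by
$\langle Av,w\rangle=\int_\Omega\nabla v\cdot\nabla w$, so that $A=-\Delta$ on
$W$. We work in the Hilbert spaces
\[
X:=H^1(0,T;V^*)\cap L^2(0,T;V),\qquad Y:=H^1(0,T;H)\cap L^2(0,T;W).
\]
The embeddings $X\subset C^0([0,T];H)$ and $Y\subset C^0([0,T];V)\cap H^1(Q)$ are
continuous, and $H^1(Q)\subset L^2(Q)$ is compact. Since $V\subset L^4(\Omega)$,
H\"older's inequality gives
\begin{equation}\label{prod}
\|vw\|_H\le C\|v\|_V\|w\|_V,\qquad \|vw\|_{V^*}\le C\|v\|_H\|w\|_V .
\end{equation}
Throughout, $C$ denotes constants that depend only on the data of {\bf (CP)}.
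We also use two standard facts.

\begin{itemize}
\item[(F1)] For $a>0$, the heat operator $v\mapsto(av_t+Av,\,v(0))$ is an
isomorphism from $X$ onto $L^2(0,T;V^*)\times H$, and from $Y$ onto
$L^2(Q)\times V$.
\item[(F2)] If $v_n\to v$ strongly and $w_n\to w$ weakly in $L^2(Q)$, then
$v_nw_n\to vw$ weakly in $L^1(Q)$.
\end{itemize}

Our hypotheses are the first two of \cite{CGPS}:
\begin{itemize}
\item[(A1)] $f=f_1+f_2$ with $f_1\in C^2(0,1)$ convex, $f_2\in C^2[0,1]$,
$f_1'(0+)=-\infty$, and $f_1'(1-)=+\infty$.
\item[(A2)] $\rho_0\in W$ with $0<\inf\rho_0\le\sup\rho_0<1$, and
$\mu_0\in V\cap L^\infty(\Omega)$ with $\mu_0\ge0$.
\end{itemize}
A {\em solution} of \eqref{s1}--\eqref{s4} is understood to satisfy $0<\rho<1$
a.\,e. in $Q$, as well as
\[
\rho\in Z:=W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap L^\infty(0,T;W),\qquad
\mu\in Y\cap L^\infty(Q).
\]

\head{Theorem 2.1}{\em Assume {\rm (A1)} and {\rm (A2)}. For each $u\in U_{ad}$,
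the system \eqref{s1}--\eqref{s4} has exactly one solution $S(u)=(\rho,\mu)$.
With constants independent of $u$,}
\begin{equation}\label{bounds}
0<\rho_*\le\rho\le\rho^*<1,\qquad 0\le\mu\le\mu^*,\qquad
\|\rho\|_Z+\|\mu\|_Y\le K^*.
\end{equation}

This is \cite[Thm.~2.1\,(i),\,(ii)]{CGPS}; see the Appendix for the proof. We
put $j(u):=J(u,S(u))$. The existence of a minimizer follows by the direct method,
as in \cite[Thm.~2.2]{CGPS}.

\head{Theorem 2.2}{\em Under {\rm (A1)} and {\rm (A2)}, an optimal control for}
{\bf (CP)} {\em exists.}

\pf Take a minimizing sequence $u_n$ with states $(\rho_n,\mu_n)$. By
\eqref{bounds}, we may assume that $u_n\to\bar u\in U_{ad}$ weakly in $L^2(Q)$,
and that $\rho_n\to\bar\rho$ and $\mu_n\to\bar\mu$ weakly in $Y$, hence strongly
in $L^2(Q)$. The limits obey \eqref{bounds}. By (F2), and since $f'$ is Lipschitz
on $[\rho_*,\rho^*]$, they solve \eqref{s1}--\eqref{s4} with $u=\bar u$. As $J$
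is convex and continuous on $L^2(Q)\times Y\times Y$, we get
$j(\bar u)\le\liminf j(u_n)$. \qed

\section{Necessary optimality conditions}

We assume (A1) and (A2) from now on. Sections 3.1 and 3.2 make no use of
Theorem~2.1.

\subsection{The adjoint system with general coefficients}

Let $\rho\in H^1(0,T;V)$, $\mu\in H^1(0,T;H)$, and $b$ be any functions such that
$0\le\rho\le1$ and
\begin{equation}\label{K}
\|\rho_t\|_{L^2(0,T;V)}+\|\mu_t\|_{L^2(Q)}+\|\mu\|_{L^\infty(Q)}
+\|b\|_{L^\infty(Q)}\le K .
\end{equation}
We write $C_K$ for constants that may also depend on $K$. Consider the backward
problem
\begin{align}
-(\ve+2\rho)q_t-\rho_tq-\Delta q&=p+g&&\mbox{in }L^2(Q),\label{a1}\\
-\delta p_t+Ap+bp&=\mu q_t-\mu_tq+k&&\mbox{in }L^2(0,T;V^*),\label{a2}\\
\delta p(T)=p_T,\quad q(T)&=q_T,\label{a3}
\end{align}
with data $(g,k,p_T,q_T)\in D:=L^2(Q)\times L^2(0,T;V^*)\times H\times V$.

\head{Lemma 3.1}{\em Problem \eqref{a1}--\eqref{a3} has exactly one solution
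$(p,q)\in X\times Y$, and}
\begin{equation}\label{est}
\|p\|_X+\|q\|_Y\le C_K\,\|(g,k,p_T,q_T)\|_D .
\end{equation}

\pf For $0\le\theta\le1$, let $L_\theta(p,q):=(g,k,\delta p(T),q(T))$, where
\begin{align}
g&=-(\ve+2\theta\rho)q_t-\Delta q-\theta(\rho_tq+p),\label{t1}\\
k&=-\delta p_t+Ap+\theta(bp-\mu q_t+\mu_tq).\label{t2}
\end{align}
By \eqref{prod}, $L_\theta=(1-\theta)L_0+\theta L_1$ is a bounded operator from
$X\times Y$ to $D$. By (F1) with time reversed, $L_0$ is onto. The method of
continuity \cite[Thm.~5.2]{GT} states that $L_1$ is then onto as well, provided
that $\|(p,q)\|_{X\times Y}\le C_K\|L_\theta(p,q)\|_D$ for all $(p,q)$ and all
$\theta$. This bound also gives uniqueness and \eqref{est}, so it is all we have
to prove.

Test \eqref{t1} by $-q_t$ and \eqref{t2} by $p$, and add $-(q,q_t)_H$ and
$\|p\|_H^2$, respectively, to both sides. By \eqref{prod}, a.\,e. in $(0,T)$,
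\begin{align*}
\ve\|q_t\|_H^2-\frac12\frac d{dt}\|q\|_V^2
&\le\bigl(\|g\|_H+\|p\|_H+\|q\|_H+C\|\rho_t\|_V\|q\|_V\bigr)\|q_t\|_H,\\
\|p\|_V^2-\frac\delta2\frac d{dt}\|p\|_H^2
&\le(1+K)\|p\|_H^2+K\|p\|_H\|q_t\|_H\\
&\quad+\bigl(\|k\|_{V^*}+C\|\mu_t\|_H\|q\|_V\bigr)\|p\|_V .
\end{align*}
Put $E:=\|q\|_V^2+\delta\|p\|_H^2$. Adding, and using Young's inequality, we get
\[
-E'+\ve\|q_t\|_H^2+\|p\|_V^2\le
C_K\bigl(1+\|\rho_t\|_V^2+\|\mu_t\|_H^2\bigr)E
+C\bigl(\|g\|_H^2+\|k\|_{V^*}^2\bigr).
\]
By \eqref{K}, the coefficient of $E$ has integral at most $C_K$. Gronwall's
lemma, applied backwards from $T$, thus bounds the norms of $q$ in
$H^1(0,T;H)\cap L^\infty(0,T;V)$ and of $p$ in $L^2(0,T;V)$ by
$C_K\|L_\theta(p,q)\|_D$. The same bound for $\Delta q$ in $L^2(Q)$ and for $p_t$
in $L^2(0,T;V^*)$ is now read off from \eqref{t1}, \eqref{t2}, and \eqref{prod}.
Since $\|q\|_W\le C(\|\Delta q\|_H+\|q\|_H)$, we are done. \qed

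\subsection{An exact formula for the increment of the cost}

For $i=1,2$, let $(\rho_i,\mu_i)$ be a solution of the state system for
$u_i\in U_{ad}$, such that $\rho_i$ takes its values in a compact subset of
$(0,1)$. Set
\[
h:=u_1-u_2,\qquad r:=\rho_1-\rho_2,\qquad m:=\mu_1-\mu_2,
\]
and choose the coefficients
\begin{equation}\label{coef}
\rho:=\frac{\rho_1+\rho_2}2,\qquad\mu:=\frac{\mu_1+\mu_2}2,\qquad
b:=\int_0^1f''(\rho_2+sr)\,ds .
\end{equation}
They satisfy \eqref{K} for some $K$.

\head{Proposition 3.2}{\em In this situation,
\begin{equation}\label{lip}
\|m\|_{L^2(Q)}+\|r\|_{L^2(Q)}+\|r(T)\|_H\le C_K\|h\|_{L^2(Q)} .
\end{equation}
Moreover, if $(p,q)$ solves \eqref{a1}--\eqref{a3} with the coefficients
\eqref{coef} and the data
\begin{equation}\label{data}
g=\beta_1(\mu-\mu_T),\qquad k=0,\qquad p_T=\rho(T)-\rho_T,\qquad q_T=0,
\end{equation}
then}
\begin{equation}\label{incr}
J(u_1,\rho_1,\mu_1)-J(u_2,\rho_2,\mu_2)
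=\int_Q\Bigl(q+\beta_2\,\frac{u_1+u_2}2\Bigr)h .
\end{equation}

\pf Subtracting the state equations and using \eqref{mid}, we find
\begin{align}
(\ve+2\rho)m_t+2\mu_tr+\mu r_t+\rho_tm-\Delta m&=h,\label{d1}\\
\delta r_t-\Delta r+br&=m,\label{d2}
\end{align}
where $r,m\in Y$ vanish at $t=0$. The functions $\rho,\mu,r,m$ are bounded and
lie in $H^1(0,T;H)$. Hence $\zeta:=(\ve+2\rho)m+\mu r$ lies in $H^1(0,T;H)$, and
\eqref{d1} reads
\[
\zeta_t-\rho_tm+\mu_tr-\Delta m=h,\qquad\zeta(0)=0 .
\]
Let $(p,q)$ solve \eqref{a1}--\eqref{a3} for arbitrary $g,k\in L^2(Q)$ and
$p_T\in H$, with $q_T=0$. Multiply the last equation by $q$, integrate by parts,
and use \eqref{a1}:
\[
\int_Qhq=\int_Qm(p+g)-\int_Qr(\mu q_t-\mu_tq).
\]
Next, test \eqref{a2} by $r$, integrate by parts, and use \eqref{d2}:
\[
\int_Qmp-\int_\Omega p_T\,r(T)=\int_Qr(\mu q_t-\mu_tq)+\int_Qkr .
\]
Together, these identities give
\begin{equation}\label{dual}
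\int_Qgm+\int_Qkr+\int_\Omega p_T\,r(T)=\int_Qhq .
\end{equation}
The choice $(g,k,p_T)=(m,r,r(T))$, combined with \eqref{est}, yields \eqref{lip}.
For the choice \eqref{data}, the left-hand side of \eqref{dual} is, by
\eqref{mid}, the increment of the first two terms of $J$. Adding the increment of
the third term gives \eqref{incr}. \qed

\subsection{The optimality system}

The {\em adjoint system} belonging to a state $(\bar\rho,\bar\mu)$ is
\begin{align}
-(\ve+2\bar\rho)q_t-\bar\rho_tq-\Delta q&=p+\beta_1(\bar\mu-\mu_T)
&&\mbox{in }Q,\label{o1}\\
-\delta p_t-\Delta p+f''(\bar\rho)p&=\bar\mu q_t-\bar\mu_tq
&&\mbox{in }Q,\label{o2}\\
\partial_{\bf n}q=\partial_{\bf n}p&=0&&\mbox{on }\Sigma,\label{o3}\\
q(T)=0,\quad\delta p(T)&=\bar\rho(T)-\rho_T&&\mbox{in }\Omega.\label{o4}
\end{align}
As in \cite{CGPS}, the equation and the boundary condition for $p$ are meant
weakly, that is, as in \eqref{a2}. Thus \eqref{o1}--\eqref{o4} is the problem
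\eqref{a1}--\eqref{a3}, \eqref{data} for
$(\rho,\mu,b)=(\bar\rho,\bar\mu,f''(\bar\rho))$.

\head{Theorem 3.3}{\em Assume {\rm (A1)} and {\rm (A2)}. Let $\bar u\in U_{ad}$
be optimal for} {\bf (CP)}{\em, and let $(\bar\rho,\bar\mu)=S(\bar u)$. Then
\eqref{o1}--\eqref{o4} has exactly one solution with
\begin{align*}
p&\in H^1(0,T;V^*)\cap C^0([0,T];H)\cap L^2(0,T;V),\\
q&\in H^1(0,T;H)\cap C^0([0,T];V)\cap L^2(0,T;W),
\end{align*}
and}
\begin{equation}\label{vi}
\int_Q(q+\beta_2\bar u)(v-\bar u)\ge0\qquad\mbox{\em for all }v\in U_{ad}.
\end{equation}

\pf The first assertion is a case of Lemma~3.1. Fix $v\in U_{ad}$, and put
$v_n:=\bar u+(v-\bar u)/n\in U_{ad}$. Apply Proposition~3.2 with $u_1=v_n$ and
$u_2=\bar u$. Denote the coefficients \eqref{coef} by $(\rho^n,\mu^n,b^n)$, and
the solution for the data \eqref{data} by $(p^n,q^n)$. By optimality and
\eqref{incr},
\begin{equation}\label{vin}
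0\le n\bigl(j(v_n)-j(\bar u)\bigr)
=\int_Q\Bigl(q^n+\beta_2\,\frac{v_n+\bar u}2\Bigr)(v-\bar u).
\end{equation}
It therefore suffices to show that a subsequence of $q^n$ tends to $q$ in
$L^2(Q)$.

By \eqref{bounds}, condition \eqref{K} holds with one $K$ for all $n$. So
\eqref{lip} gives
\[
\rho^n\to\bar\rho,\quad\mu^n\to\bar\mu\quad\mbox{in }L^2(Q),\qquad
\rho^n(T)\to\bar\rho(T)\quad\mbox{in }H .
\]
The derivatives $\rho^n_t$ and $\mu^n_t$, being bounded in $L^2(Q)$, converge
weakly to $\bar\rho_t$ and $\bar\mu_t$. Since $f''$ is continuous on
$[\rho_*,\rho^*]$, also $b^n\to f''(\bar\rho)$ in $L^2(Q)$. By \eqref{est}, a
subsequence of $(p^n,q^n)$ has a weak limit $(\tilde p,\tilde q)$ in $X\times Y$,
and along it $q^n\to\tilde q$ strongly in $L^2(Q)$.

Each of the products
\[
\rho^nq^n_t,\qquad q^n\rho^n_t,\qquad b^np^n,\qquad\mu^nq^n_t,\qquad q^n\mu^n_t
\]
has a strongly convergent first factor and a weakly convergent second factor in
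$L^2(Q)$. By (F2), we can pass to the limit in \eqref{a1} and \eqref{a2}, tested
by functions in $C^1(\overline Q)$. These functions are dense in $L^2(0,T;V)$,
and all limit terms lie in $L^2(0,T;V^*)$ by \eqref{prod}. The final conditions
are preserved under weak convergence in $X\times Y$. Hence $(\tilde p,\tilde q)$
solves \eqref{o1}--\eqref{o4}, and $\tilde q=q$ by uniqueness. Letting
$n\to\infty$ in \eqref{vin} proves \eqref{vi}. \qed

\head{Remarks:}1. Optimality was used only in \eqref{vin}, and only for large
$n$. The theorem thus also holds for controls that are locally optimal in
$L^\infty(Q)$.

\vspace{2mm}\noindent
2. The pointwise consequences noted in \cite{CGPS} carry over. If $\beta_2>0$,
then $\bar u=\min\{U,\max\{0,-q/\beta_2\}\}$. If $\beta_2=0$, then $\bar u=0$
a.\,e. on $\{q>0\}$ and $\bar u=U$ a.\,e. on $\{q<0\}$.

\appendix
\section{Appendix: proof of Theorem 2.1}

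The energy identity \eqref{en} below and the use of constant barriers for $\rho$
come from \cite{CGPSwp}. The delay scheme and the level-set iteration of that
paper are replaced by Schauder's theorem and a comparison argument.

Fix $u\in U_{ad}$. Let $M>0$, and let $\nu\in H^1(Q)$ satisfy $|\nu|\le M$ and
$\nu(0)=\mu_0$. We solve, one after the other, the problems
\begin{align}
\delta\rho_t-\Delta\rho+f'(\rho)&=\nu,&\rho(0)&=\rho_0,&&\rho\in Y,\ \ 0<\rho<1,
\label{p1}\\
P\mu:=(\ve+2\rho)\mu_t+\rho_t\mu-\Delta\mu&=u,&\mu(0)&=\mu_0,&&\mu\in Y,
\label{p2}
\end{align}
and look for a fixed point of $\Phi:\nu\mapsto\mu$. In Steps 1--3, the constants
$C,C_0,C_1$ are independent of $u$, $\nu$, {\em and} $M$. We write
$\|\cdot\|_\infty$ for the norm of $L^\infty(\Omega)$.

\step{Step 1: The order parameter.}
Choose $\rho_*,\rho^*\in(0,1)$, depending on $M$, such that
$\rho_*\le\rho_0\le\rho^*$, $f'\le-M$ on $(0,\rho_*]$, and $f'\ge M$ on
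$[\rho^*,1)$. Let $F$ agree with $f'$ on $[\rho_*,\rho^*]$, and extend it
continuously to $\mathbb R$ by constants. Testing by $(\rho-\rho^*)^+$ and
$(\rho_*-\rho)^+$ shows that
\begin{equation}\label{sep}
\rho_*\le\rho\le\rho^*
\end{equation}
for every solution of \eqref{p1}, and also for every solution in $Y$ of
$\delta\rho_t-\Delta\rho+F(\rho)=\nu$, $\rho(0)=\rho_0$. The two problems are
therefore equivalent. Since $F$ is Lipschitz, they have exactly one solution, by
(F1) and Picard iteration.

The function $G:=\nu-f'(\rho)$ lies in $H^1(0,T;H)$. Let $w\in X$ solve
$\delta w_t+Aw=G_t$ with
$w(0)=w_0:=\delta^{-1}(\mu_0+\Delta\rho_0-f'(\rho_0))\in H$. Then
$\rho_0+\int_0^tw$ solves the heat equation with source $G$ and initial value
$\rho_0$, so it equals $\rho$. Thus $w=\rho_t$, and
\begin{equation}\label{w}
\delta w_t+Aw+f''(\rho)w=\nu_t,\qquad w(0)=w_0 .
\end{equation}
By (A1), $f''\ge-\ell$ with $\ell:=\max|f_2''|$. Let $z\in X$ solve
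$\delta z_t+Az-\ell z=|\nu_t|$ with $z(0)=|w_0|$. Testing by the negative part
and using Gronwall's lemma gives $z\ge0$. The same argument gives $z\pm w\ge0$,
because
\[
\bigl(\delta\partial_t+A+f''(\rho)\bigr)(z\pm w)
=|\nu_t|\pm\nu_t+(f''(\rho)+\ell)z\ge0 .
\]
Put $R(t):=e^{t(\ell-A)/\delta}$. By the spectral theorem, for $0<t\le T$ this
operator maps $H$ into $V$ and into $W$ with norms at most $Ct^{-1/2}$ and
$Ct^{-1}$. Agmon's inequality $\|v\|_\infty^2\le C\|v\|_V\|v\|_W$ then gives
$\|R(t)v\|_\infty\le Ct^{-3/4}\|v\|_H$. Write $z=z_0+z_1$, where
$z_0:=R(\cdot)|w_0|\in X$ depends only on the data. By Duhamel's formula,
\begin{equation}\label{z}
\begin{gathered}
|\rho_t|\le z_0+z_1,\qquad\|z_0(t)\|_\infty\le Ct^{-3/4},\\
\|z_1(t)\|_\infty\le C\int_0^t(t-s)^{-3/4}\|\nu_t(s)\|_H\,ds .
\end{gathered}
\end{equation}

\step{Step 2: The chemical potential.}
Apply Lemma~3.1 with the coefficients $(\rho(T-\cdot),0,0)$ and the data
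$(u(T-\cdot),0,0,\mu_0)$. Then $p=0$, and $\mu:=q(T-\cdot)$ is the unique
solution of \eqref{p2}.

If $v$ is the sum of an element of $Y$ and an absolutely continuous function of
$t$ alone, the chain rule gives
\begin{equation}\label{en}
\int_0^t\!\!\int_\Omega(Pv)\,v^+
=\Bigl[\int_\Omega\Bigl(\frac\ve2+\rho\Bigr)(v^+)^2\Bigr]_0^t
+\int_0^t\!\!\int_\Omega|\nabla v^+|^2 .
\end{equation}
In particular, $Pv\le0$ and $v(0)\le0$ imply $v\le0$. Taking $v=-\mu$ shows that
$\mu\ge0$. Taking $v=\mu$ and using Gronwall's lemma, we then get
$\|\mu(t)\|_H\le C$. Consequently, by \eqref{z} and \eqref{prod},
\[
\|\rho_t\mu\|_H\le C\|z_0\|_V\|\mu\|_V+C\|z_1\|_\infty .
\]
Add $\mu$ to both sides of \eqref{p2} and test by $\mu_t$. Young's inequality
yields
\[
\ve\bigl(\|\mu_t\|_H^2+\|\mu\|_V^2\bigr)+\frac d{dt}\|\mu\|_V^2
\le a\,\|\mu\|_V^2+C\bigl(1+\|z_1\|_\infty^2\bigr),
\]
where $a:=C(1+\|z_0\|_V^2)\in L^1(0,T)$. For $\gamma>0$, define
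\[
N(v):=\int_0^Te^{-2\gamma t}\bigl(\|v_t\|_H^2+\|v\|_V^2\bigr)\,dt .
\]
Multiply the last inequality by $\exp(-2\gamma t-\int_0^ta)$ and integrate. With
constants independent of $\gamma$, we obtain
\[
N(\mu)\le C+C\int_0^Te^{-2\gamma t}\|z_1\|_\infty^2\,dt
\le C_0\bigl(1+\gamma^{-1/2}N(\nu)\bigr).
\]
The second inequality follows from \eqref{z} and Young's inequality for
convolutions, since $\int_0^\infty e^{-\gamma t}t^{-3/4}dt=C\gamma^{-1/4}$. We may
assume that $C_0\ge1+T\|\mu_0\|_V^2$, and we fix $\gamma:=4C_0^2$. Then
\begin{equation}\label{inv}
N(\nu)\le2C_0\quad\Longrightarrow\quad N(\mu)\le2C_0 .
\end{equation}

\step{Step 3: An upper bound.}
Suppose that $N(\nu)\le2C_0$. Integrating \eqref{z} gives
$\int_0^T\|\rho_t\|_\infty\,dt\le C_1$. Let $y=y(t)$ solve
\[
\ve y'=\|\rho_t\|_\infty\,y+\|U\|_{L^\infty(Q)},\qquad y(0)=\|\mu_0\|_\infty .
\]
Since $y,y'\ge0$, we have $Py\ge u$. So \eqref{en}, with $v=\mu-y$, shows that
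\begin{equation}\label{up}
\mu\le y\le\mu^*:=\bigl(1+\|\mu_0\|_\infty
+\ve^{-1}T\|U\|_{L^\infty(Q)}\bigr)\,e^{C_1/\ve}.
\end{equation}
As $\mu^*$ does not depend on $M$, we may now choose $M:=\mu^*$.

\step{Step 4: Existence.}
The set
\[
{\cal K}:=\{\nu\in H^1(Q):\ \nu(0)=\mu_0,\ \ 0\le\nu\le\mu^*,\ \ N(\nu)\le2C_0\}
\]
contains the time-independent function $\mu_0$. It is convex, closed, and bounded
in $H^1(Q)$, hence compact in $L^2(Q)$. By \eqref{inv} and \eqref{up}, $\Phi$
maps ${\cal K}$ into itself.

For $\nu\in{\cal K}$, testing \eqref{w} by $w$ bounds $\rho_t$ in
$L^\infty(0,T;H)\cap L^2(0,T;V)$. Then \eqref{p1} and \eqref{sep} bound $\rho$ in
$L^\infty(0,T;W)$, and \eqref{est} bounds $\mu$ in $Y$. Thus $(\rho,\mu)$
satisfies \eqref{bounds}, uniformly in $\nu$ and $u$.

Let $\nu_n\to\nu$ in ${\cal K}$, in the norm of $L^2(Q)$. The associated pairs
$(\rho_n,\mu_n)$ are bounded in $Y\times Y$. By compactness, \eqref{sep}, and
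(F2), each of their weak limit points solves \eqref{p1}, \eqref{p2} for $\nu$.
These problems are uniquely solvable, so $\Phi(\nu_n)\to\Phi(\nu)$ in $L^2(Q)$.
Hence $\Phi$ is a continuous self-map of a nonempty compact convex subset of
$L^2(Q)$. By Schauder's theorem \cite[Thm.~11.1]{GT}, it has a fixed point. This
gives a solution of \eqref{s1}--\eqref{s4} that satisfies \eqref{bounds}.

\step{Step 5: Uniqueness.}
For any solution $(\rho,\mu)$, the function $\mu$ is bounded. So \eqref{sep},
applied with $\nu=\mu$ and a suitable $M$, confines $\rho$ to a compact subset of
$(0,1)$. Proposition~3.2 therefore applies to any two solutions for the same
control, and \eqref{lip} with $h=0$ shows that they coincide. \qed

\end{document}
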